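\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\iso}{\mathrm{it}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\htt}{ht}

\begin{document}

\title[The roots of BKM superalgebras]{Marked Dynkin diagrams, odd reflections and the roots of Borcherds-Kac-Moody superalgebras}
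\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the set of roots of an arbitrary Borcherds-Kac-Moody (BKM) superalgebra. The classical description of Kac and Borcherds fails in the presence of odd isotropic simple roots, and the replacement found by Chaithra, Kus and Venkatesh assumes that there are no real simple roots. We attach explicit linear inequalities to certain walks in the marked Dynkin diagram. Up to the Weyl group, the imaginary roots are the odd isotropic simple roots and the antidominant solutions of these inequalities with connected support, the only exceptions being the higher multiples of explicit vectors which we call star roots. As applications, we obtain a saturation theorem for imaginary roots, the weights of the irreducible highest weight modules with dominant highest weight, and the weights in every degree of the homotopy Lie algebra of the coordinate ring of a flag variety.
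\end{abstract}

\maketitle

\section{Introduction}
Borcherds-Kac-Moody (BKM) superalgebras arise from Kac-Moody algebras when simple roots are allowed to be odd, to have non-positive norm, or both. They are the algebraic counterpart of many automorphic products \cite{Ray06}, and those with one odd isotropic simple root govern pure spinors and the tensor hierarchies of supergravity \cite{BN05,CP15}. Their root multiplicities are encoded in a denominator identity, which has led to formulas in terms of characters \cite{KK00} and, for various classes of roots, of chromatic polynomials \cite{AKV18,CKV25,CSV26,SA24}. These formulas are alternating sums. They do not answer the most basic question about the algebra: which elements of the root lattice are roots?

The purpose of this paper is to answer this question for all BKM superalgebras. The closest earlier results are the following.
\begin{itemize}
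\item For Kac-Moody algebras, the positive imaginary roots are the Weyl conjugates of the antidominant vectors with connected support \cite[Theorem 5.4]{Kac90}. For Borcherds algebras one only has to remove the higher multiples of the imaginary simple roots \cite{Bo88}, \cite[Section 11.13]{Kac90}.
\item A description for BKM superalgebras is stated in \cite[Theorem 2.46]{Wa01}. Chaithra, Kus and Venkatesh \cite{CKV25} observed that it cannot be used when there are odd isotropic simple roots. They found the correct answer for partially commutative Lie superalgebras, which is the case without real simple roots.
\item Gorelik and Kerbis \cite{GK23} described the imaginary roots of Kac-Moody superalgebras by means of Serganova's totally positive cone \cite{Se11}. In that class every simple root of every base admits a reflection, which fails for a typical BKM superalgebra. Their proof uses the classification of that class.
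\end{itemize}

Let $I$ index the simple roots, and let $I^{\re}$ and $I^{\iso}$ index the real and the odd isotropic ones. A \emph{chain} is a walk $C=(k_1,\dots,k_d)$ of a special kind in the Dynkin diagram, which starts in $I^{\iso}$ and continues in $I^{\re}$. To each chain we attach a linear form $\varphi_C$ on the root lattice (see Section~\ref{forms}). For instance, if the real part of the diagram is simply laced, the chains are the induced paths of this kind with $(\alpha_{k_1},\alpha_{k_2}^\vee)=-1$ when $d\geq2$, and
\begin{equation}\label{simplylaced}
\varphi_C\Big(\sum_i m_i\alpha_i\Big)=\sum_{l}\big(d+1-t(l)\big)m_l-m_{k_1}.
\end{equation}
Here $l$ runs over the neighbors of $C$ outside $C$, and $t(l)$ is the first $t$ such that $l$ is adjacent to $k_t$. Let $\mathcal F$ be the set of non-zero antidominant $\alpha\in Q^+$ with connected support such that $\varphi_C(\alpha)\geq0$ for all chains. Our main result (see Theorem~\ref{main}) is that the set of positive roots is
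$$\Delta^+=\Delta^{\re}\ \cup\ W\{\alpha_j: j\in I^{\iso}\}\ \cup\ W(\mathcal F\setminus\mathcal N).$$
Here $\Delta^{\re}$ is the set of positive real roots, and $\mathcal N$ consists of the multiples $n\gamma$ of the \emph{star roots} $\gamma$, with $n\geq2$ for even $\gamma$ and $n\geq3$ for odd $\gamma$. A star root is a simple root to which initial pieces of chains are attached; the formula is \eqref{gamma}. For $I^{\re}=\emptyset$ we recover the description of \cite{CKV25}, with a different proof.

The necessity of these conditions comes from odd reflections, and the main work is to show that they are sufficient. Kac's proof takes a maximal root below $\alpha$ and shows that a simple root can be added to it. This breaks down at an odd isotropic vertex $j$, since $(\ad e_j)^2=0$. We first prove that every solution of the inequalities in $Q^+$ is a sum of roots of four elementary types (Theorem~\ref{decomp}). On a wall $\varphi_C=0$ this reduces to a BKM superalgebra of smaller rank, and off the walls it follows by comparing two almost tight inequalities. We then run a version of Kac's argument in which these elementary roots replace the simple roots. No classification is needed.

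Two applications are given. The first (Corollary~\ref{weights}) describes the weights of the irreducible highest weight modules with dominant highest weight. The second (Corollary~\ref{flag}) gives, in every degree, the weights of the Koszul dual Lie superalgebra of the homogeneous coordinate ring of an arbitrary flag variety. Its graded pieces are usually computed recursively, one degree at a time \cite{BN05,CP15}.

\medskip
The paper is organized as follows. Section~\ref{prelim} fixes the notation and collects basic facts on roots. Section~\ref{chainsection} introduces chains, determines all bases obtained by odd reflections, and defines star roots. The decomposition into elementary roots is proved in Section~\ref{decompsection}, and the description of the roots in Section~\ref{rootsection}. Section~\ref{applications} contains the applications.

\section{BKM superalgebras: Weyl group and root strings}\label{prelim}

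\subsection{}
We work over $\mathbb C$ and write $\Z_+$ for the non-negative integers. Let $I$ be a countable set with a subset $I_1$ of odd indices. As in \cite{CKV25,Ray06}, a \emph{BKM supermatrix} is a real symmetric matrix $A=(a_{ij})_{i,j\in I}$ such that $a_{ij}\leq0$ for $i\neq j$ and, whenever $a_{kk}>0$, the numbers $2a_{kj}/a_{kk}$ are integers, which are even if $k\in I_1$. Set
$$I^{\re}=\{k: a_{kk}>0\},\qquad I^{\im}=I\setminus I^{\re},\qquad I^{\iso}=\{j\in I_1: a_{jj}=0\}.$$
The marked Dynkin diagram $\mathcal G$ has vertex set $I$, and distinct vertices $i,j$ are adjacent if $a_{ij}\neq0$.

Let $Q$ be the free abelian group on $\Pi=\{\alpha_i: i\in I\}$, with the form $(\alpha_i,\alpha_j)=a_{ij}$ and the parity defined by $I_1$. Put $Q^+=\Z_+\Pi$. We write $\alpha[i]$ for the coefficient of $\alpha_i$ in $\alpha$, and $\supp\alpha$ and $\htt\alpha$ for its support and height. The \emph{norm} of $\alpha$ is $(\alpha,\alpha)$, and $\alpha$ is \emph{odd isotropic} if it is odd of norm $0$. For $k\in I^{\re}$ let $\alpha_k^\vee=2\alpha_k/a_{kk}$ and $s_k\alpha=\alpha-(\alpha,\alpha_k^\vee)\alpha_k$. These reflections generate the Weyl group $W$. We call $\alpha$ \emph{antidominant} if $(\alpha,\alpha_k)\leq0$ for all $k\in I^{\re}$. Note that $(\alpha,\alpha_i)\leq0$ holds for all $\alpha\in Q^+$ and $i\in I^{\im}$.

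\subsection{}\label{defbkm}
Let $\lie h$ be a vector space with a non-degenerate symmetric bilinear form and linearly independent elements $h_i$ such that $(h_i,h_j)=a_{ij}$. Put $h_\alpha=\sum_i\alpha[i]h_i$. The BKM superalgebra of $A$ is generated by the even abelian algebra $\lie h$ and elements $e_i,f_i$ of the parity of $\alpha_i$, subject to
\begin{enumerate}
\item $[h,e_i]=(h,h_i)e_i$, $[h,f_i]=-(h,h_i)f_i$ and $[e_i,f_j]=\delta_{ij}h_i$,
\item $(\ad e_k)^{1-2a_{kj}/a_{kk}}e_j=0=(\ad f_k)^{1-2a_{kj}/a_{kk}}f_j$ for $k\in I^{\re}$ and $j\neq k$,
\item $[e_i,e_j]=0=[f_i,f_j]$ if $a_{ij}=0$, the case $i=j$ being included.
\end{enumerate}
It is $Q$-graded. Throughout, $\lie g$ denotes either this algebra or its contragredient quotient, that is, the quotient by the largest graded ideal meeting $\lie h$ trivially. All arguments up to the end of Section~\ref{rootsection} apply to both.

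Let $\Delta=\{\alpha\neq0:\lie g_\alpha\neq0\}$ and $\Delta^+=\Delta\cap Q^+$. We use the following standard facts \cite{Ray06,Wa01}. We have $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$, where $\lie n^+$ and $\lie n^-$ are generated by the $e_i$ and the $f_i$ respectively, and they do not depend on the choice of $\lie h$. Every root has connected support, and $\Delta=-\Delta$. For $k\in I^{\re}$ the operators $\ad e_k$ and $\ad f_k$ are locally nilpotent. Each $w\in W$ lifts to an automorphism of $\lie g$ mapping $\lie g_\alpha$ to $\lie g_{w\alpha}$.

\subsection{}\label{pairing}
Let $\Delta^{\re}$ be the set of positive roots that are $W$-conjugate to $\alpha_k$ with $k\in I^{\re}$, or to $2\alpha_k$ with $k\in I^{\re}\cap I_1$. They have positive norm and support in $I^{\re}$. Put
$$\Delta^{\im}=\Delta^+\setminus\Delta^{\re},\qquad \Delta^{\iso}=W\{\alpha_j: j\in I^{\iso}\}\subseteq\Delta^{\im}.$$

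\begin{lem}
\begin{enumerate}
\item The set $\Delta^{\im}$ is $W$-stable, and each orbit in it contains an antidominant element.
\item We have $(\mu,\nu)\leq0$ for all $\mu,\nu\in\Delta^{\im}$.
\item If $\beta\in\Delta^{\iso}$, $\mu\in\Delta\setminus\{-\beta\}$ and $(\beta,\mu)=0$, then $[\lie g_\beta,\lie g_\mu]=0=[\lie g_{-\beta},\lie g_{-\mu}]$.
\end{enumerate}
\end{lem}
\begin{proof}
The reflection $s_k$ permutes the positive roots that are not multiples of $\alpha_k$. Hence $\Delta^{\im}$ is $W$-stable, and an element of minimal height in an orbit is antidominant. For (2) we may assume that $\mu$ is antidominant, and then $(\mu,\alpha_i)\leq0$ for all $i\in I$.

For (3) we may assume $\beta=\alpha_j$ with $j\in I^{\iso}$. Then $\supp\mu$ is connected and contains no neighbor of $j$. So either $\mu=\alpha_j$, and $[e_j,e_j]=0$, or $j\notin\supp\mu$, and $e_j$ supercommutes with $e_i$ and $f_i$ for all $i\in\supp\mu$. The same argument applies to $f_j$.
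\end{proof}

\subsection{}\label{rankone}
The following rank one computation will be used for roots of any norm.
\begin{lem}
Suppose that $\gamma$ is not odd isotropic and that $e\in\lie g_\gamma$, $f\in\lie g_{-\gamma}$ satisfy $[e,f]=h_\gamma$. Let $y\in\lie g_\mu$ be such that $[e,y]=0$, $(\ad f)^ny\neq0$ and $(\ad f)^{n+1}y=0$. Then $2(\mu,\gamma)=n(\gamma,\gamma)$.
\end{lem}
\begin{proof}
Put $y_t=(\ad f)^ty$. By induction $[e,y_{t+1}]=c_ty_t$, where $c_{-1}=0$ and $c_t=(\mu-t\gamma,\gamma)\pm c_{t-1}$, with the minus sign for odd $\gamma$. Write $b_t=(\mu,\gamma)-t(\gamma,\gamma)/2$. If $\gamma$ is even, then $c_t=(t+1)b_t$. If $\gamma$ is odd, then $c_t=b_t$ for even $t$, and $c_t=-(t+1)(\gamma,\gamma)/2\neq0$ for odd $t$. So $c_n=0$ forces $b_n=0$.
\end{proof}
In particular,
\begin{equation}\label{addreal}
\mu\in\Delta^+,\quad k\in I^{\re},\quad(\mu,\alpha_k)<0\quad\Longrightarrow\quad\mu+\alpha_k\in\Delta^+.
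\end{equation}

\section{Chains, odd reflections and star roots}\label{chainsection}

\subsection{}\label{chains}
We start with the walks which index our inequalities.
\begin{defn}
A \emph{chain} is a sequence $C=(k_1,\dots,k_d)$ with $d\geq1$, $k_1\in I^{\iso}$ and $k_2,\dots,k_d\in I^{\re}$, such that the vectors $\beta_0=0$ and $\beta_t=\alpha_{k_1}+\dots+\alpha_{k_t}$ satisfy
$$(\beta_t,\alpha_{k_{t+1}}^\vee)=-1,\qquad(\beta_{t-1},\alpha_{k_{t+1}})\geq0\qquad(1\leq t<d).$$
We write $\beta(C)=\beta_d$, $\supp C=\{k_1,\dots,k_d\}$ and $C_t=(k_1,\dots,k_t)$. Set
$$E_t=\{l\in I:(\beta_t,\alpha_l)<0\},\qquad X_t=E_t\setminus\{k_{t+1}\}\ \ (t<d),\qquad X_d=E_d.$$
\end{defn}
Since $\beta_{t+1}=s_{k_{t+1}}\beta_t$, all $\beta_t$ with $t\geq1$ lie in $\Delta^{\iso}$.

\begin{lem}
\begin{enumerate}
\item Consecutive vertices of $C$ are adjacent.
\item We have $(\beta_t,\alpha_l)\leq0$ for $l\neq k_t$, and $k_t\notin E_t$.
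\item We have $X_1\subseteq\dots\subseteq X_d$, and $k_s\notin X_t$ for $s\geq t$.
\item Every element of $X_d$ is adjacent to a vertex of $C$. Conversely, every vertex outside $\supp C$ which is adjacent to a vertex of $C$ lies in $X_d$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) holds because $(\beta_t-\beta_{t-1},\alpha_{k_{t+1}})<0$. For (2), note that $(\beta_1,\alpha_{k_1})=0$ and $(\beta_t,\alpha_{k_t}^\vee)=1$ for $t>1$. By (1) this gives $(\beta_{t+1},\alpha_{k_t})\leq0$, and the other inequalities follow by induction.

If $t<d$ and $l\in X_t$, then $(\beta_{t+1},\alpha_l)\leq(\beta_t,\alpha_l)<0$. So $l\in E_{t+1}$, and $l\neq k_{t+2}$ by the definition of a chain. Thus $X_t\subseteq X_{t+1}$. Since $k_s\notin X_{s-1}$ and $k_t\notin E_t$, we get (3). Part (4) is clear, as $a_{kk}\geq0$ for $k\in\supp C$.
\end{proof}

\subsection{}\label{forms}
Given a chain $C$ and $\alpha\in Q$, define $p_t=p_t(\alpha)\in\Z$ and $r_t=r_t(\alpha)\in Q$ recursively by
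$$p_1=\alpha[k_1],\qquad r_t=\alpha-\sum_{s\leq t}p_s\alpha_{k_s},\qquad p_{t+1}=p_t-\sum_{l\in X_t}r_t[l]\qquad(1\leq t\leq d).$$
All of these are linear in $\alpha$. We set
$$\varphi_C(\alpha)=-p_{d+1}=\sum_{l\in X_d}r_d[l]-p_d,\qquad \K=\{\alpha\in Q^+:\varphi_C(\alpha)\geq0\text{ for all chains }C\}.$$
One may picture $p_1$ copies of $\alpha_{k_1}$ travelling along $C$. At step $t$ they are absorbed by the available vertices in $X_t$, and the inequality says that none is left at the end.

For $s\leq t$, the values of $p_s$ and $r_s$ are the same for $C_t$ and for $C$. We have $r_t[k_1]=0$, and $r_d[l]=r_t[l]$ for $l\in X_t$ by Lemma~\ref{chains}(3). Moreover,
\begin{equation}\label{segment}
\varphi_{C_t}(\alpha)=r_t[k_{t+1}]-p_{t+1}=r_{t+1}[k_{t+1}]\qquad(t<d).
\end{equation}
Consequently, if $\alpha\in Q^+$ and $\varphi_{C_t}(\alpha)\geq0$ for all $t<d$, then
\begin{equation}\label{monotone}
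r_1,\dots,r_d\in Q^+\qquad\text{and}\qquad p_1\geq p_2\geq\dots\geq p_d.
\end{equation}

\begin{rem}
Chains have a simple shape. If $k_{t+1}$ has not occurred before, then it is not adjacent to $k_1,\dots,k_{t-1}$, and $(\alpha_{k_t},\alpha_{k_{t+1}}^\vee)=-1$. So a chain follows an induced path until a vertex is repeated. After that no new vertex can occur. After a backward step $k_{t-1},k_t$ along the path we have $(\beta_t,\alpha_{k_{t-1}}^\vee)=0$, so the chain cannot turn a second time. Thus a chain is an induced path, possibly followed by a partial retracing of it, and there are finitely many chains if $I$ is finite.

If $(\alpha_k,\alpha_l^\vee)\in\{0,-1\}$ for all distinct $k,l\in I^{\re}$, there is no retracing, and no $X_t$ contains a real vertex of $C$. This gives \eqref{simplylaced}.
\end{rem}

\subsection{}\label{bases}
Let $B$ be a $\Z$-basis of $Q$ and let $\beta\in B$ be odd isotropic. The \emph{odd reflection} at $\beta$ replaces $\beta$ by $-\beta$, replaces each $\gamma\in B$ with $(\gamma,\beta)\neq0$ by $\gamma+\beta$, and keeps the other elements. The result is again a basis, and only the coordinate of a vector at $\pm\beta$ changes. By a \emph{base} we mean a basis obtained from $\Pi$ by finitely many odd reflections at elements of $Q^+$.

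A \emph{chain system} $\bC$ is a finite set of chains whose supports are pairwise disjoint and not joined by any edge. Let $J$ be the set of their first vertices. For $l\in I\setminus J$ put
\begin{equation}\label{gamma}
\gamma_l=\alpha_l+\sum_{C\in\bC}\ \sum_{t\,:\,l\in X_t(C)}\beta_t(C),
\end{equation}
and call the vectors $\beta_t(C)$ in this sum the \emph{leaves} of $\gamma_l$. Set
$$B_{\bC}=\{-\beta(C):C\in\bC\}\cup\{\gamma_l:l\in I\setminus J\}.$$
An \emph{extension} of $\bC$ is a chain system obtained by appending one vertex to one of its chains, or by adding a chain of length one. The \emph{top} of the extension is $\beta(C')$, where $C'$ is the new chain.

\begin{prop}
\begin{enumerate}
\item The elements of $B_{\bC}$ of positive norm are real simple roots. The odd isotropic elements of $B_{\bC}\cap Q^+$ are exactly the tops of the extensions of $\bC$.
\item The bases are exactly the sets $B_{\bC}$.
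\item We have $\K=\bigcap_B\Z_+B$, where $B$ runs over all bases. The coordinate of $\alpha$ in $B_{\bC}$ at $-\beta(C)$ is $\varphi_C(\alpha)$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If $\gamma_l$ has no leaves, then $\gamma_l=\alpha_l$. This is odd isotropic exactly when $l\in I^{\iso}$, and by Lemma~\ref{chains}(4) we can then add the chain $(l)$ to $\bC$. If $\gamma_l$ has leaves, then Lemma~\ref{pairing}(2) gives
$$(\gamma_l,\gamma_l)\leq a_{ll}+2\sum_{\beta\text{ leaf}}(\beta,\alpha_l).$$
So the norm is negative, unless $l$ is real and there is just one leaf $\beta$, with $(\beta,\alpha_l^\vee)=-1$. In that case $\gamma_l=s_l\beta$ is odd isotropic. By Lemma~\ref{chains}, $\beta=\beta_d(C)$ for some $C\in\bC$ of length $d$, and $l\notin E_{d-1}(C)$ if $d>1$. Also $l$ neither lies on nor is adjacent to another chain of $\bC$. Hence appending $l$ to $C$ gives an extension with top $\gamma_l$. Conversely, the top of an extension by a vertex $l$ equals $\gamma_l$.

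(2) We have $B_\emptyset=\Pi$. By (1) it suffices to show that the odd reflection at the top $\beta=\gamma_k$ of an extension $\bC'$ maps $B_{\bC}$ to $B_{\bC'}$. If $k$ is appended to $C$, then $-\beta(C)$ is replaced by $\beta-\beta(C)=\alpha_k$, which is the vector $\gamma_k$ of $\bC'$. The other vectors $-\beta(C'')$ are orthogonal to $\beta$.

For $l\neq k$, both $\alpha_l$ and the leaves of $\gamma_l$ pair non-positively with $\beta$, by Lemmas~\ref{chains}(2) and \ref{pairing}(2). If $(\alpha_l,\beta)=0$, then $\gamma_l$ has no leaves on the new chain, by Lemma~\ref{chains}(3), and so $(\gamma_l,\beta)=0$. Thus $\gamma_l$ gains the leaf $\beta$ exactly when $(\alpha_l,\beta)<0$, as required.

(3) Let $r=\alpha-\sum_{C\in\bC}\sum_tp_t\alpha_{k_t}$, where $p_t$ and $k_t$ refer to $C$. Then $r$ vanishes on $J$, and $r[l]=r_t[l]$ for $l\in X_t(C)$. Therefore
$$\sum_{l\notin J}r[l]\gamma_l=r+\sum_{C\in\bC}\sum_t(p_t-p_{t+1})\beta_t(C)=\alpha+\sum_{C\in\bC}\varphi_C(\alpha)\beta(C).$$
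So the coordinates of $\alpha$ are the numbers $\varphi_C(\alpha)$ and $r[l]$. By \eqref{segment}, each $r[l]$ equals $\alpha[l]$ or the value at $\alpha$ of the form of an initial segment of a chain.
\end{proof}

\subsection{}\label{oddrefl}
The next lemma is the usual construction of odd reflections (see \cite{KW94,Se11}). We include the proof because it has to apply to both algebras of Section~\ref{defbkm}. Put $D_{\bC}=\{\beta_t(C):C\in\bC,\ t\geq1\}\subseteq\Delta^{\iso}$.

\begin{lem}
Let $B=B_{\bC}$. There are $e_\gamma\in\lie g_\gamma$ and $f_\gamma\in\lie g_{-\gamma}$, for $\gamma\in B$, which together with $\lie h$ generate $\lie g$, and which satisfy $[e_\gamma,f_\gamma]=h_\gamma$ and $[e_\gamma,f_\delta]=0$ for $\gamma\neq\delta$. Moreover,
$$\Delta\subseteq\Z_+B\cup-\Z_+B,\qquad\Delta\cap\Z_+B=(\Delta^+\setminus D_{\bC})\cup(-D_{\bC}).$$
In particular $\Delta^+\setminus\Delta^{\iso}\subseteq\K$.
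\end{lem}
\begin{proof}
The first assertion implies, as usual, that $\lie g$ is the sum of $\lie h$, the subalgebra generated by the $e_\gamma$, and the subalgebra generated by the $f_\gamma$. This gives the displayed inclusion.

Assume the lemma for $B$ and reflect at $\beta\in B\cap\Delta^{\iso}$. Write $e=e_\beta$ and $f=f_\beta$. Take $f$ and $-e$ as the generators for $-\beta$. For $\gamma\in B$ with $c=(\beta,\gamma)\neq0$, the Jacobi identity gives
$$[f,[e,e_\gamma]]=ce_\gamma,\qquad[e,[f,f_\gamma]]=-cf_\gamma,\qquad[[e,e_\gamma],[f,f_\gamma]]=\pm c\,h_{\beta+\gamma}.$$
So we take $[e,e_\gamma]$ and a suitable multiple of $[f,f_\gamma]$ as the generators for $\gamma+\beta$, and we keep the other generators. The new elements generate $\lie g$ together with $\lie h$.

Consider a bracket $[e_{\gamma'},f_{\delta'}]$ of new generators with $\gamma'\neq\delta'$. Either its degree has coordinates of both signs in $B$, or its degree is $\pm(\delta+2\beta)$, or its degree is $\pm(\delta+\beta)$ with $(\delta,\beta)=0$; here $\delta\in B\setminus\{\beta\}$. The corresponding graded pieces vanish, in the last two cases by Lemma~\ref{pairing}(3).

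Finally, a root in $\Z_+B$ other than $\beta$ has a positive coordinate away from $\beta$, and this coordinate is not changed by the reflection. The formula for $\Delta\cap\Z_+B$ follows by induction. The last statement follows from Proposition~\ref{bases}(3).
\end{proof}

\subsection{}\label{stars}
We can now define the vectors responsible for the exceptions.
\begin{defn}
A \emph{star root} is an element of a base which has non-positive norm and is not odd isotropic. Explicitly, it is a vector $\gamma_l$ as in \eqref{gamma} such that one of the following holds:
\begin{itemize}
\item $l\in I^{\im}\setminus I^{\iso}$;
\item $l\in I^{\iso}$ and $\gamma_l$ has at least one leaf;
\item $l\in I^{\re}$ and $\sum_{\beta\text{ leaf}}(\beta,\alpha_l^\vee)\leq-2$.
\end{itemize}
\end{defn}
A star root $\gamma$ lies in $\Delta^{\im}\cap\K$, and its support meets $I^{\im}$. By Lemma~\ref{oddrefl}, the spaces $\lie g_{n\gamma}$ with $n\geq1$ are spanned by brackets of $e_\gamma$ with itself. If $\gamma$ is odd, then $[f_\gamma,[e_\gamma,e_\gamma]]=2(\gamma,\gamma)e_\gamma\neq0$ and $[e_\gamma,[e_\gamma,e_\gamma]]=0$. Hence, for $n\geq1$,
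\begin{equation}\label{multiples}
n\gamma\in\Delta\iff n=1,\ \text{ or }\ n=2\text{ and $\gamma$ is odd}.
\end{equation}

We call $\beta',\beta''$ a \emph{pair} if they are non-orthogonal odd isotropic elements of $B\cap Q^+$ for some base $B$. Reflecting at $\beta'$ shows that $z=\beta'+\beta''$ is then a star root of negative norm, with $\lie g_z=[\lie g_{\beta'},\lie g_{\beta''}]$. The first part of the next lemma is related to \cite[Lemma 2.3.31]{Ray06}, which plays a similar role in \cite{CKV25}.

\begin{lem}
Let $\mu\in\Delta^{\im}\cap\K$.
\begin{enumerate}
\item Let $\gamma\in B_{\bC}$ be a star root such that $(\mu,\gamma)<0$ and $\mu$ is not a multiple of $\gamma$. If $[\lie g_\gamma,\lie g_\mu]=0$, then $(\gamma,\gamma)<0=(\mu,\mu)$, and $\mu=n\gamma-\beta$ for some $n\geq1$ and $\beta\in D_{\bC}$.
\item Let $\beta',\beta''$ be a pair with $[\lie g_{\beta'+\beta''},\lie g_\mu]\neq0$. Then for some $\nu\in\{\beta',\beta''\}$ the vector $\mu+\nu$ is a root of smaller norm than $\mu$.
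\end{enumerate}
\end{lem}
\begin{proof}
(1) The vectors $\mu-t\gamma$ have a positive coordinate in $B_{\bC}$ away from $\gamma$. So those which are roots lie in $\Z_+B_{\bC}$, and $\ad f_\gamma$ is nilpotent on $\lie g_\mu$. By Lemma~\ref{rankone} there is $n\geq0$ such that $\nu=\mu-n\gamma$ is a root and $2(\mu,\gamma)=n(\gamma,\gamma)$. Thus $n\geq1$ and $(\gamma,\gamma)<0$. Moreover $(\nu,\nu)=(\mu,\mu)\leq0$ and $(\nu,\gamma)=-(\mu,\gamma)>0$. By Lemma~\ref{pairing}(2), $\nu$ is not a positive root, and so $\nu\in-D_{\bC}$.

(2) By the Jacobi identity, $[\lie g_\nu,\lie g_\mu]\neq0$ for some $\nu\in\{\beta',\beta''\}$. Parts (2) and (3) of Lemma~\ref{pairing} give $(\mu,\nu)<0$.
\end{proof}

\section{Decomposition of $\K$ into elementary roots}\label{decompsection}

\subsection{}\label{elementary}
The following roots will generate the monoid $\K$.
\begin{defn}
An \emph{elementary root} is a vector of one of four types:
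\begin{enumerate}[(a)]
\item a real simple root;
\item a star root;
\item a \emph{triangle}, that is, a sum $\beta'+\beta''+\beta'''$ of three pairwise non-orthogonal odd isotropic elements of $B\cap Q^+$, for some base $B$;
\item a \emph{fork}, that is, a vector $\beta(C)+\alpha_u+\alpha_v$, where $u\neq v$ and both $(C,u)$ and $(C,v)$ are chains.
\end{enumerate}
\end{defn}

These are roots and lie in $\K$. For (a) and (b) we know this already. For a triangle and $z=\beta'+\beta''$, the element $[f_{\beta'''},[e_{\beta'''},e_z]]=(\beta''',z)e_z$ is non-zero, so the triangle is a root. It has negative norm and therefore lies in $\K$.

Let $\theta=\beta+\alpha_u+\alpha_v$ be a fork, with $\beta=\beta(C)$. It is a root by \eqref{addreal}. The vectors $\beta+\alpha_u$ and $\beta+\alpha_v$ form a pair in $B_{\{C\}}$. Their sum $z_\theta$ is a star root in $B_{\{(C,u)\}}$, and
\begin{equation}\label{fork}
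2\theta=z_\theta+\alpha_u+\alpha_v,\qquad(\theta,\theta)=2a_{uv},\qquad(z_\theta,\alpha_u)=(z_\theta,\alpha_v)=a_{uv}.
\end{equation}
The first equation shows that $\theta\in\K$.

\begin{thm}\label{decomp}
Every element of $\K$ is a sum of elementary roots.
\end{thm}
The proof is given in Section~\ref{proofdecomp}, after two preparations.

\subsection{}\label{inherit}
The first one allows us to pass to smaller diagrams.
\begin{lem}
Let $B$ be a base and $\Sigma\subseteq B\cap Q^+$. The Gram matrix of $\Sigma$, with the parities of its elements, is a BKM supermatrix. Identify its root lattice with $\Z\Sigma$ and let $\K_\Sigma$ be its monoid. Then $\K\cap\Z\Sigma\subseteq\K_\Sigma$, and every elementary root for $\Sigma$ is an elementary root for $\Pi$.
\end{lem}
\begin{proof}
The elements of $\Sigma$ of positive norm are simple roots $\alpha_k$, so the integrality conditions hold. If $\gamma\in\Sigma\setminus\{\alpha_k\}$ had $(\gamma,\alpha_k)>0$, the root $s_k\gamma$ would have coordinates of both signs in $B$. The remaining off-diagonal entries are non-positive by Lemma~\ref{pairing}(2).

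A base for $\Sigma$ is obtained by a sequence of odd reflections. Applying the same sequence to $B$ gives a base for $\Pi$ which contains it. By Proposition~\ref{bases}(3) this proves the inclusion. It also proves the last claim for the types (a), (b) and (c).

If $\beta+\alpha_u+\alpha_v$ is a fork for $\Sigma$, then $-\beta$, $\beta+\alpha_u$ and $\beta+\alpha_v$ lie in some $B_{\bC}$. So $\beta=\beta(C)$ with $C\in\bC$. By Proposition~\ref{bases}(1), $\beta+\alpha_u$ and $\beta+\alpha_v$ are tops of extensions of $\bC$. They are not orthogonal to $\beta$, so these extensions prolong $C$. Hence $(C,u)$ and $(C,v)$ are chains.
\end{proof}

\subsection{}\label{critical}
Call a chain $C$ of length $d$ \emph{critical} for $\eta\in Q^+$ if $\varphi_C(\eta)<0$ and $\varphi_{C_t}(\eta)\geq0$ for all $t<d$. Every $\eta\in Q^+\setminus\K$ has a critical chain. For such a chain \eqref{monotone} holds at $\eta$, and hence
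\begin{equation}\label{crit}
p_d(\eta)\geq1+\sum_{l\in X_d}r_d(\eta)[l]\geq1,\qquad\eta[k]\geq p_d(\eta)\ \text{ for all }k\in\supp C,\qquad d\leq\htt\eta.
\end{equation}

We also need the values at a simple root $\alpha_x$ with $x\notin I^{\iso}$, for an arbitrary chain $C$. Since $\alpha_x\in\K$, we have $r_t(\alpha_x)\in Q^+$ and $0=p_1(\alpha_x)\geq p_2(\alpha_x)\geq\cdots$. If $x\notin X_s$ for all $s<t$, the recursion gives
\begin{equation}\label{letter}
p_t(\alpha_x)=0,\qquad r_t(\alpha_x)=\alpha_x,\qquad\varphi_{C_t}(\alpha_x)=\begin{cases}1,&x\in E_t,\\0,&x\notin E_t.\end{cases}
\end{equation}

\subsection{}\label{proofdecomp}
\begin{proof}[Proof of Theorem~\ref{decomp}]
We use induction on the height of $\alpha\in\K$, for all BKM supermatrices at once. Let $\alpha\neq0$ and write $m_i=\alpha[i]$. By Lemma~\ref{inherit} we may assume that $I=\supp\alpha$. The form of a chain only involves one connected component of $\mathcal G$, so we may also assume that $\mathcal G$ is connected.

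Suppose that $\varphi_C(\alpha)=0$ for some chain $C$. Then $\alpha\in\Z_+\Sigma$, where $\Sigma=B_{\{C\}}\cap Q^+$. The height of $\alpha$ with respect to $\Sigma$ is smaller than $\htt\alpha$, because $m_{k_1}>0$ and every element of $\Sigma$ involving $\alpha_{k_1}$ has height at least $2$. So we conclude by Lemma~\ref{inherit} and induction. We are also done if $\alpha-P\in\K$ for some elementary root $P$. From now on we therefore assume that
\begin{equation}\label{standing}
\varphi_C(\alpha)\geq1\ \text{ for all chains }C,\qquad\alpha-P\notin\K\ \text{ for all elementary roots }P.
\end{equation}

\textit{Case 1:} $I=I^{\iso}$. The chains are the single vertices $j$, and $\varphi_j(\alpha)=\sum_{i\sim j}m_i-m_j$, where $\sim$ denotes adjacency. In particular $\mathcal G$ has an edge. For an edge $\{i,j\}$ the vector $\alpha_i+\alpha_j$ is a star root. The value $\varphi_l(\alpha_i+\alpha_j)$ is $2$ if $l$ is a common neighbor of $i$ and $j$, and is at most $1$ otherwise. By \eqref{standing}, the ends of every edge have a common neighbor $l$ with $\varphi_l(\alpha)=1$.

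Using this three times, we find pairwise adjacent vertices $l,l',l''$ whose forms all take the value $1$ at $\alpha$. The sum of these values is at least $m_l+m_{l'}+m_{l''}$ plus the coefficients of all further neighbors of these three vertices. Hence there are no further neighbors, and $\alpha$ is the triangle $\alpha_l+\alpha_{l'}+\alpha_{l''}$.

\textit{Case 2:} $I\neq I^{\iso}$. For $x\notin I^{\iso}$ the root $\alpha_x$ is elementary, so $\alpha-\alpha_x$ has a critical chain. Choose such an $x$ and a critical chain $C=(k_1,\dots,k_d)$ for $\eta=\alpha-\alpha_x$ with $d$ as large as possible. By \eqref{standing} we have $\varphi_C(\alpha_x)\geq2$, so $d\geq2$ by \eqref{letter}. Thus $y=k_d$ is real. Let $C'=(k'_1,\dots,k'_{d'})$ be critical for $\zeta=\alpha-\alpha_y$. Then $d'\leq d$ and $\varphi_{C'}(\alpha_y)\geq2$. Primed symbols refer to $C'$, and we put $S=\supp C$ and $S'=\supp C'$.

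By Lemma~\ref{chains}(3), formula \eqref{letter} applies to $\alpha_y$ along $C$ for all $t\leq d$. In particular $\varphi_{C_t}(\alpha_y)\leq1$, so $C'$ is not one of the chains $C_t$. Two cases remain.

\textit{Case 2.1:} $k'_1\neq k_1$. Since $\varphi_{C'}(\alpha_y)\neq0$, the vertex $y$ is adjacent to a vertex of $C'$, by \eqref{letter}. Let $s$ be minimal such that $l=k'_s$ lies in $S$ or has a neighbor in $S$. Then $l\notin S$. Indeed, for $s=1$ the vertex $l$ is imaginary and different from $k_1$, and for $s>1$ it is adjacent to $k'_{s-1}$. So $l\in X_d$ and $r_d(\eta)[l]=\eta[l]$. With $p=p_d(\eta)$, we obtain $\eta[l]\leq p-1$ from \eqref{crit}.

We claim that $p'_s(\zeta)\leq\eta[l]$. If $s=1$, then $l\in I^{\iso}$ and both sides equal $m_l$. Let $s>1$. The vertex $l$ does not occur in $C'_{s-1}$, so \eqref{segment} gives $p'_s(\zeta)=m_l-\varphi_{C'_{s-1}}(\zeta)$. The vertex $y$ is not adjacent to any vertex of $C'_{s-1}$, so $\varphi_{C'_{s-1}}(\zeta)=\varphi_{C'_{s-1}}(\alpha)\geq1$. Hence $p'_s(\zeta)\leq m_l-1\leq\eta[l]$, as claimed. By \eqref{monotone} it follows that $p'_{d'}(\zeta)\leq p-1$.

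The set $S$ is connected. It contains $k_1\notin S'$ and a neighbor of $l\in S'$. So some $k\in S\setminus S'$ has a neighbor in $S'$. Then $k\in X'_{d'}$, and
$$r'_{d'}(\zeta)[k]=\zeta[k]\geq\eta[k]-1\geq p-1\geq p'_{d'}(\zeta).$$
This contradicts \eqref{crit} for $C'$, so this case does not occur.

\textit{Case 2.2:} There is $c$ with $1\leq c<d'$ such that $C_c=C'_c$ and $u=k_{c+1}$ differs from $v=k'_{c+1}$. Consider the following linear forms on $Q$:
$$\rho_u=r_c[u],\qquad\rho_v=r_c[v],\qquad\tau=\sum_{l\in E_c\setminus\{u,v\}}r_c[l],$$
$$\varphi=\varphi_{C_c}=\rho_u+\rho_v+\tau-p_c,\qquad\psi=\rho_u-\rho_v+\varphi=2\rho_u+\tau-p_c.$$
By \eqref{segment} we have $p_{c+1}=\rho_u-\varphi$ and $p'_{c+1}=\rho_v-\varphi$. Also $v\in X_c\subseteq X_d$ and $u\in X'_c\subseteq X'_{d'}$. So \eqref{monotone} and \eqref{crit} give
\begin{equation}\label{two}
\psi(\eta)-2\varphi(\eta)\geq1+\sigma,\qquad-\psi(\zeta)\geq1+\sigma',
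\end{equation}
where
$$\sigma=\sum_{l\in X_d\setminus\{v\}}r_d(\eta)[l],\qquad\sigma'=\sum_{l\in X'_{d'}\setminus\{u\}}r'_{d'}(\zeta)[l]$$
are sums of non-negative terms. Adding the two inequalities, we get
$$\psi(\alpha_y)\geq2+\psi(\alpha_x)+2\varphi(\eta)+\sigma+\sigma'.$$
Here $\varphi(\eta)\geq0$ because $c<d$, and $\psi(\alpha_x)\geq0$ by Section~\ref{critical}. By \eqref{letter}, $\psi(\alpha_y)\leq2$, with equality only if $y=u$. Therefore
$$y=u,\qquad\psi(\alpha_x)=\varphi(\eta)=\sigma=\sigma'=0,$$
and equality holds in \eqref{two}, so that $\psi(\eta)=1$.

From $\psi(\alpha_x)=0$ we see that $\rho_u$, $\tau$ and $p_c$ vanish at $\alpha_x$. Hence $r_c(\alpha_x)=\alpha_x$. Now $1\leq\varphi(\alpha)=\varphi(\alpha_x)=\rho_v(\alpha_x)$ forces $x=v$ and $\varphi(\alpha)=1$. Since $\psi(\alpha)=1$, the numbers $\rho_u(\alpha)$ and $\rho_v(\alpha)$ have a common value $n$, and $n\geq1$ because $\rho_v(\eta)\geq0$. From $\sigma=0$ we get $\tau(\eta)=0$ and thus $\tau(\alpha)=0$. Hence $p_c(\alpha)=2n-1$. Since $X_t\subseteq E_c\setminus\{u,v\}$ for $t<c$, we obtain $p_1(\alpha)=\dots=p_c(\alpha)=2n-1$.

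A vertex $l\neq v$ outside $S$ with a neighbor in $S$ would contribute $m_l>0$ to $\sigma$. So there is no such vertex. Likewise, no vertex outside $S'$ other than $u$ has a neighbor in $S'$. As $u\in S$, $v\in S'$ and $\mathcal G$ is connected, it follows that $I=S\cup S'$. Thus $k_1$ is the only imaginary vertex, and $r_c(\alpha)=n\alpha_u+n\alpha_v+\xi$, where $\xi$ is a sum of real simple roots. With the fork $\theta=\beta_c+\alpha_u+\alpha_v$ we conclude that
$$\alpha=(2n-1)\beta_c+r_c(\alpha)=(n-1)z_\theta+\theta+\xi,$$
which is a sum of elementary roots.
\end{proof}

\section{Description of the set of roots of $\lie g$}\label{rootsection}

\subsection{}
Define
\begin{align*}
\mathcal F&=\{\alpha\in\K\setminus\{0\}:\alpha\text{ is antidominant and }\supp\alpha\text{ is connected}\},\\
\mathcal N&=\{n\gamma:\gamma\text{ an even star root},\ n\geq2\}\cup\{n\gamma:\gamma\text{ an odd star root},\ n\geq3\}.
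\end{align*}

\begin{thm}\label{main}
For every BKM superalgebra we have
$$\Delta^+=\Delta^{\re}\cup\Delta^{\iso}\cup W(\mathcal F\setminus\mathcal N).$$
\end{thm}

\begin{proof}
A root in $\Delta^{\im}\setminus\Delta^{\iso}$ is $W$-conjugate to an antidominant positive root. The latter lies in $\mathcal F$ by Lemma~\ref{oddrefl}, and outside $\mathcal N$ by \eqref{multiples}. For the converse, by \eqref{multiples} it suffices to prove that every $\alpha\in\mathcal F$ which is not a multiple of a star root is a root. Such an $\alpha$ has non-positive norm, so its $W$-conjugates are then positive roots as well.

Put $J=\supp\alpha$. We shall use the following observation.
\begin{itemize}
\item[$(*)$] Let $\alpha=\mu+\omega$, where $\mu$ and $\omega\neq0$ are non-negative rational combinations of simple roots. If $(\omega,\alpha_i)=0$ for all $i\in\supp\mu$, then $\supp\omega=J$.
\end{itemize}
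Indeed, otherwise some $i\in J\setminus\supp\omega$ has a neighbor in $\supp\omega$. Then $i\in\supp\mu$ and $(\omega,\alpha_i)<0$.

\medskip
\textit{Case 1:} $J\subseteq I^{\re}$. Here the classical argument applies (compare \cite[Chapter 5]{Kac90}). Let $\mu$ be a positive root of maximal height such that $\omega=\alpha-\mu\in Q^+$, and suppose that $\omega\neq0$. For $k\in\supp\omega$ we have $(\mu,\alpha_k)\geq0$ by \eqref{addreal}, and hence $(\omega,\alpha_k)\leq0$. The last inequality is trivial for the other $k$. Therefore $(\mu,\omega)=0$, and more precisely $(\omega,\alpha_k)=0$ on $\supp\mu$ and $(\mu,\alpha_k)=0$ on $\supp\omega$. By $(*)$ we have $\supp\omega=J$. So $\mu$ is not simple, and $\mu-\alpha_k$ is a root for some $k\in J$. Then $s_k(\mu-\alpha_k)=\mu+\alpha_k$ is a root, contrary to maximality.

\medskip
\textit{Case 2:} $J$ meets $I^{\im}$. Then $|J|\geq2$, because a positive multiple of an imaginary simple root is either a multiple of a star root or not in $\K$. Let
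$$\mathcal M=\{\mu\in\Delta^+\cap\K:\ \alpha-\mu\in\K,\ \ \supp\mu\cap I^{\im}\neq\emptyset\}\subseteq\Delta^{\im}.$$
This set is finite, and it is non-empty by Theorem~\ref{decomp}. Among its elements of minimal norm, choose $\mu$ of maximal height. Suppose that $\mu\neq\alpha$. Using Theorem~\ref{decomp}, write $\alpha-\mu$ as a sum of elementary roots, which we call the summands.

Every summand $P$ of type (b), (c) or (d) belongs to $\mathcal M$, so
\begin{equation}\label{normbound}
(\mu,\mu)\leq(P,P).
\end{equation}
Positive roots of negative norm lie in $\K$. So the choice of $\mu$ also implies:
\begin{itemize}
\item[$(**)$] If $P$ is a summand, $\nu\in Q^+$ and $P-\nu\in\K$, then $\mu+\nu$ is not a root of smaller norm than $\mu$.
\end{itemize}
Call a summand \emph{special} if it is a star root of which $\mu$ is a multiple, or a fork $\theta$ such that $\mu$ is a multiple of $z_\theta$.

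\medskip
\textit{Claim:} A summand $P$ of type (a) satisfies $(\mu,P)\geq0$. Every other non-special summand satisfies $(\mu,P)=0$. For a special fork $\beta+\alpha_u+\alpha_v$ we have $(\mu,\alpha_u)=(\mu,\alpha_v)=0$.

\textit{Proof of the Claim:} Suppose that $P$ is not special and $(\mu,P)<0$. We derive a contradiction for each type. By Lemma~\ref{pairing}(2), this proves the first two assertions.
\begin{itemize}
\item Let $P=\alpha_k$ be real. By \eqref{addreal}, $\mu+\alpha_k\in\mathcal M$. Its norm is $(\mu,\mu)+a_{kk}\big((\mu,\alpha_k^\vee)+1\big)\leq(\mu,\mu)$, contrary to the choice of $\mu$.

\item Let $P$ be a star root. By \eqref{normbound} we cannot have $(P,P)<0=(\mu,\mu)$. So Lemma~\ref{stars}(1) shows that $\mu+P$ is a root. This contradicts $(**)$.

\item Let $P=\beta'+\beta''+\beta'''$ be a triangle, with $(\mu,\beta')<0$, say. By \eqref{normbound} we have $(\mu,\mu)<0$. Both star roots $\beta'+\beta''$ and $\beta'+\beta'''$ pair negatively with $\mu$, and $\mu$ is a multiple of at most one of them. The two parts of Lemma~\ref{stars} give $\nu\in\{\beta',\beta'',\beta'''\}$ such that $\mu+\nu$ is a root of smaller norm. Since $P-\nu$ is a star root, this contradicts $(**)$.

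\item Let $P=\beta+\alpha_u+\alpha_v$ be a fork, with $\beta=\beta(C)$, and put $z=z_P=P+\beta$. Then $(\mu,z)\leq(\mu,P)<0$. If $[\lie g_z,\lie g_\mu]\neq0$, Lemma~\ref{stars}(2) gives $\nu\in\{P-\alpha_u,P-\alpha_v\}$ contradicting $(**)$. Otherwise we apply Lemma~\ref{stars}(1) with $\bC=\{(C,u)\}$. It gives $(\mu,\mu)=0$ and $\mu=nz-\beta'$, with $n\geq1$ and $\beta'\in D_{\bC}$. The difference $P-\beta'$ is a sum of real simple roots, so
$$\alpha-z=(n-1)z+(P-\beta')+(\alpha-\mu-P)\in\K.$$
Thus $z\in\mathcal M$, and $z$ has smaller norm than $\mu$, which is impossible.
\end{itemize}
Finally, let $\theta=\beta+\alpha_u+\alpha_v$ be a special fork. As $z_\theta$ is even, \eqref{multiples} gives $\mu=z_\theta$. Suppose that $a_{uv}<0$. By \eqref{fork}, $\theta$ has negative norm and $(\theta,z_\theta)<0$. Also $\theta$ is not a multiple of $z_\theta$, since its height is smaller. Lemma~\ref{stars}(1), applied to the root $\theta$ and the star root $z_\theta$, shows that $\mu+\theta$ is a root. This contradicts $(**)$. So $a_{uv}=0$, and the last assertion follows from \eqref{fork}. The Claim is proved.

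\medskip
Now add to $\mu$ the special star roots, and the vector $z_\theta/2$ for each special fork $\theta$. By the Claim and \eqref{fork}, we obtain
$$\alpha=q\mu+\omega,$$
where $q\geq1$ is rational and $\omega$ is a non-negative rational combination of two kinds of vectors: real simple roots $\alpha_k$ with $(\mu,\alpha_k)\geq0$, and roots $P\in\Delta^{\im}$ with $(\mu,P)=0$. In particular $(\mu,\omega)\geq0$.

We have $\omega\neq0$. Otherwise there would be a special summand, and $\alpha$ would be a rational multiple of a star root. It would then be an integral multiple, since a star root belongs to a basis of $Q$.

We next show that $(\omega,\alpha_i)\leq0$ for all $i\in I$. This is automatic if $i$ is imaginary. If $i$ is real and $(\mu,\alpha_i)\geq0$, it follows from the antidominance of $\alpha$. Let $i$ be real with $(\mu,\alpha_i)<0$. Then $\alpha_i$ is not among the vectors of the first kind, so these pair non-positively with $\alpha_i$. For a vector $P$ of the second kind, Lemma~\ref{pairing}(2) gives
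$$0\geq(\mu,s_iP)=-(P,\alpha_i^\vee)(\mu,\alpha_i),$$
and hence $(P,\alpha_i)\leq0$.

Together with $(\mu,\omega)\geq0$, this yields $(\omega,\alpha_i)=0$ for all $i\in\supp\mu$. By $(*)$ we get $\supp\omega=J$. But $\supp\mu$ contains an imaginary vertex $i$, and $i$ has a neighbor in $J$, so $(\omega,\alpha_i)<0$. This contradiction shows that $\alpha=\mu$ is a root.
\end{proof}

\subsection{}\label{saturation}
Since $\mathcal F$ is stable under positive rational scaling inside $Q$, we obtain a saturation theorem. For Kac-Moody algebras it is contained in \cite[Proposition 5.5]{Kac90}.
\begin{cor}
Let $\alpha\in\Delta^{\im}$ be $W$-conjugate neither to an odd isotropic simple root nor to a multiple of a star root. Then every non-zero element of $\mathbb Q\alpha\cap Q$ is a root.\qed
\end{cor}

\begin{example}
\begin{enumerate}
\item Let $I^{\re}=\emptyset$, so that $\lie n^+$ is the partially commutative Lie superalgebra of $\mathcal G$. The chains are the vertices $j\in I^{\iso}$, and the inequalities are $m_j\leq\sum_{i\sim j}m_i$. The star roots are the vectors $\alpha_l+\sum_{j\in U}\alpha_j$, where $U\subseteq I^{\iso}$ is a finite independent set of neighbors of $l$, non-empty if $l\in I^{\iso}$. Theorem~\ref{main} becomes the description of the roots in \cite[Section 5]{CKV25}.

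\item In the presence of real vertices these inequalities no longer suffice. Let $I^{\iso}=\{j\}$ and $I^{\re}=\{1,2\}$, with
$$(\alpha_j,\alpha_1^\vee)=(\alpha_1,\alpha_2^\vee)=-1,\qquad(\alpha_2,\alpha_1^\vee)=-3,\qquad a_{j2}=0.$$
The chains $(j)$, $(j,1)$ and $(j,1,2)$ give $m_j\leq m_1$, $m_j\leq m_2$ and $2m_j\leq m_1$. The antidominant vector $2\alpha_j+2\alpha_1+\alpha_2$ satisfies only the first of these. One finds that $\mathcal F$ consists of the positive multiples of the odd star root $\gamma=\alpha_j+2\alpha_1+\alpha_2$. So $\mathcal F\setminus\mathcal N=\{\gamma,2\gamma\}$, and we obtain the root system of $G(3)$.
\end{enumerate}
\end{example}

\section{Highest weight modules and flag varieties}\label{applications}

\subsection{}\label{weights}
Let $I$ be finite, and view $\alpha\in Q$ as the element $(h_\alpha,\cdot)$ of $\lie h^*$. Let $\lambda\in\lie h^*$ be \emph{dominant}. This means that $\lambda(h_i)\geq0$ for all $i$, and that for $k\in I^{\re}$ the number $2\lambda(h_k)/a_{kk}$ is an integer, which is even if $k\in I_1$. Every weight of the irreducible highest weight module $L(\lambda)$ is $W$-conjugate to a weight that is non-negative on all $h_k$ with $k\in I^{\re}$.

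Extend $A$ to a BKM supermatrix $\hat A$ by a new even index $0$, with $a_{00}=0$ and $a_{0i}=-\lambda(h_i)$. The two matrices have the same chains. We write $\hat\varphi_C$ for the forms attached to $\hat A$.

\begin{cor}
Let $\alpha\in Q^+$ satisfy $(\lambda-\alpha)(h_k)\geq0$ for all $k\in I^{\re}$. Then $\lambda-\alpha$ is a weight of $L(\lambda)$ if and only if every connected component of $\supp\alpha$ contains a vertex $i$ with $\lambda(h_i)>0$, and $\hat\varphi_C(\alpha_0+\alpha)\geq0$ for all chains $C$.
\end{cor}
\begin{proof}
Let $\hat{\lie g}$ be the contragredient algebra of $\hat A$, with $\lie h$ enlarged so that $f_0$ has weight $\lambda$ on $\lie h$. Since $\hat A$ is symmetric, $\hat{\lie g}$ has an invariant bilinear form which pairs opposite root spaces non-degenerately \cite[Chapter 5]{Mu12}.

The space $V=\bigoplus_{\alpha\in Q^+}\hat{\lie g}_{-\alpha_0-\alpha}$ is a highest weight module generated by $f_0$. For $\alpha\neq0$ we have $\hat{\lie g}_{\alpha_0+\alpha}=\sum_{i\in I}[e_i,\hat{\lie g}_{\alpha_0+\alpha-\alpha_i}]$. So a vector of $\hat{\lie g}_{-\alpha_0-\alpha}$ killed by all $e_i$ with $i\in I$ is orthogonal to $\hat{\lie g}_{\alpha_0+\alpha}$, and must be zero. Hence $V\cong L(\lambda)$.

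The vector $\alpha_0+\alpha$ is antidominant. Its coefficient at $\alpha_0$ is $1$, so it lies in none of the sets $\Delta^{\re}$, $\Delta^{\iso}$ and $\mathcal N$ for $\hat A$. By Theorem~\ref{main} and its proof, it is a root exactly when it lies in the set $\mathcal F$ for $\hat A$.
\end{proof}

\subsection{}\label{flag}
Let $\lie s$ be a finite-dimensional semisimple Lie algebra with simple roots $\alpha_k$, $k\in I^{\re}$. Let $V(\lambda)$ be the irreducible module with dominant integral highest weight $\lambda\neq0$. The homogeneous coordinate ring $R=\bigoplus_{n\geq0}V(n\lambda)^*$ of the flag variety in $\mathbb P(V(\lambda))$ is Koszul \cite{IM94}. Its homotopy Lie algebra is therefore its quadratic dual $\lie L=\bigoplus_{p\geq1}\lie L_p$. This is the free Lie superalgebra on the odd space $V(\lambda)$, modulo the ideal generated by $V(2\lambda)\subseteq S^2V(\lambda)$.

Form a BKM supermatrix by adding to the matrix $(\alpha_k,\alpha_l)$ one odd vertex $j$, with $a_{jj}=0$ and $a_{jk}=-(\lambda,\alpha_k)$. The relation of this algebra with $\lie L$ is the subject of \cite{CP15}.

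\begin{cor}
Let $p\geq2$ and let $\alpha=\sum_km_k\alpha_k$, with $m_k\in\Z_+$, be such that $p\lambda-\alpha$ is dominant. Then $p\lambda-\alpha$ is a weight of $\lie L_p$ if and only if $p\alpha_j+\alpha\in\mathcal F\setminus\mathcal N$.
\end{cor}
\begin{proof}
Take for $\lie g$ the algebra defined by the relations of Section~\ref{defbkm}, whose subalgebra $\lie n^-$ is presented by the relations (2) and (3) among the $f_i$. These relations hold in $\lie n^-_{\lie s}\ltimes\lie L$ when $f_j$ is a highest weight vector of $\lie L_1$. Conversely, $f_j$ generates a copy of $V(\lambda)$ in $\lie g$, and $[f_j,f_j]=0$ implies that the bracket vanishes on $V(2\lambda)$. Hence $\lie n^-\cong\lie n^-_{\lie s}\ltimes\lie L$, and the weight space in question is $\lie g_{-p\alpha_j-\alpha}$. The vector $p\alpha_j+\alpha$ is antidominant and does not lie in $\Delta^{\re}\cup\Delta^{\iso}$, so Theorem~\ref{main} applies.
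\end{proof}

\begin{example}
For pure spinors in ten dimensions, $\lie s$ has type $D_5$ and $\lambda=\omega_5$. We number the diagram so that $1,2,3$ is a path and $4,5$ are attached to $3$. There are six chains, namely the paths starting at $j$. By \eqref{simplylaced} their inequalities are
$$p\leq\min\{m_5,\ m_3,\ m_2+m_4,\ 2m_2,\ m_1+2m_4,\ 3m_4\}.$$
There are two star roots. One is even, of degree $p=2$ and weight $\omega_1$. The other is odd, of degree $p=3$ and weight $\omega_4$. So for every $p\geq2$, the dominant weights of $\lie L_p$ are exactly the dominant weights $p\omega_5-\alpha$ satisfying this inequality, with two series of exceptions: the weight $n\omega_1$ in degree $2n$ for $n\geq2$, and the weight $n\omega_4$ in degree $3n$ for $n\geq3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AKV18}
G.~Arunkumar, D.~Kus, and R.~Venkatesh.
\newblock Root multiplicities for Borcherds algebras and graph coloring.
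\newblock {\em J. Algebra}, 499:538--569, 2018.

\bibitem{BN05}
N.~Berkovits and N.~Nekrasov.
\newblock The character of pure spinors.
\newblock {\em Lett. Math. Phys.}, 74:75--109, 2005.

\bibitem{Bo88}
R.~E. Borcherds.
\newblock Generalized Kac-Moody algebras.
\newblock {\em J. Algebra}, 115:501--512, 1988.

\bibitem{CP15}
M.~Cederwall and J.~Palmkvist.
\newblock Superalgebras, constraints and partition functions.
\newblock arXiv:1503.06215, 2015.

\bibitem{CKV25}
Chaithra P, D.~Kus, and R.~Venkatesh.
\newblock Marked multi-colorings, partially commutative Lie superalgebras and right-angled Coxeter groups.
\newblock arXiv:2503.11230, 2025.

\bibitem{CSV26}
P.~Chakraborty, S.~Saha, and R.~Venkatesh.
\newblock Chromatic characters and root multiplicities for Borcherds-Kac-Moody algebras.
\newblock arXiv:2610.04325, 2026.

\bibitem{GK23}
M.~Gorelik and S.~K. Kerbis.
\newblock On the root system of a Kac-Moody superalgebra.
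\newblock arXiv:2311.17803, 2023.

\bibitem{IM94}
S.~P. Inamdar and V.~B. Mehta.
\newblock Frobenius splitting of Schubert varieties and linear syzygies.
\newblock {\em Amer. J. Math.}, 116:1569--1586, 1994.

\bibitem{Kac90}
V.~G. Kac.
\newblock {\em Infinite-dimensional Lie algebras}.
\newblock Cambridge University Press, third edition, 1990.

\bibitem{KW94}
V.~G. Kac and M.~Wakimoto.
\newblock Integrable highest weight modules over affine superalgebras and number theory.
\newblock In {\em Lie theory and geometry}, volume 123 of {\em Progr. Math.}, pages 415--456. Birkh\"auser, 1994.

\bibitem{KK00}
S.-J. Kang and J.-H. Kwon.
\newblock Graded Lie superalgebras, supertrace formula, and orbit Lie superalgebras.
\newblock {\em Proc. London Math. Soc.}, 81:675--724, 2000.

\bibitem{Mu12}
I.~M. Musson.
\newblock {\em Lie superalgebras and enveloping algebras}, volume 131 of {\em Graduate Studies in Mathematics}.
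\newblock American Mathematical Society, 2012.

\bibitem{SA24}
S.~Rani and G.~Arunkumar.
\newblock A study on free roots of Borcherds-Kac-Moody Lie superalgebras.
\newblock {\em J. Combin. Theory Ser. A}, 204:Paper No. 105862, 2024.

\bibitem{Ray06}
U.~Ray.
\newblock {\em Automorphic forms and Lie superalgebras}, volume~5 of {\em Algebra and Applications}.
\newblock Springer, 2006.

\bibitem{Se11}
V.~Serganova.
\newblock Kac-Moody superalgebras and integrability.
\newblock In {\em Developments and trends in infinite-dimensional Lie theory}, volume 288 of {\em Progr. Math.}, pages 169--218. Birkh\"auser, 2011.

\bibitem{Wa01}
M.~Wakimoto.
\newblock {\em Infinite-dimensional Lie algebras}, volume 195 of {\em Translations of Mathematical Monographs}.
\newblock American Mathematical Society, 2001.

\end{thebibliography}

\end{document}
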